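\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill$\Diamond$\par\medskip}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Sharp log-concavity of the numbers of permutations with $k$ runs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R(n,k)$ count permutations of length $n$ with $k$ runs. B\'ona and
Ehrenborg proved that the ratio $\rho=R(n,k)^2/(R(n,k-1)R(n,k+1))$ is at
least~1. We prove that $R(n,k)/k^n$ is already log-concave in $k$, and that
$\rho>1+1/(n\,s(k/n))$ for an explicit function $s$. Both results hold for
all $n$ and $k$. Together with Newton's inequality, they determine $\rho-1$
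up to a factor $1+o(1)$, uniformly in $k$. We also prove the first result
for the Eulerian numbers.
\end{abstract}

\section{Introduction}

A {\em run} of a permutation $p=p_1p_2\cdots p_n$ is a maximal monotone
string of consecutive entries. Two neighboring runs share one entry, which we
call a {\em turning entry}. For instance, $2574136$ has the three runs $257$,
$741$ and $136$. Let $R(n,k)$ be the number of permutations of length
$n\geq2$ with $k$ runs, let $R_n(x)=\sum_k R(n,k)x^k$, and set
\[\rho(n,k)=\frac{R(n,k)^2}{R(n,k-1)\,R(n,k+1)},\qquad 2\leq k\leq n-2.\]

B\'ona and Ehrenborg \cite{BE} gave a combinatorial proof of
$\rho(n,k)\geq1$. They also showed that $(1+x)^{\lfloor (n-2)/2\rfloor}$
divides $R_n(x)$; see \cite{bona} for a proof by a group action. Wilf proved
that $R_n(x)$ is real-rooted. We will use his result in the form published
by Ma and Wang \cite{MW}: {\em all zeros of $R_n(x)$ lie in $[-1,0]$.}
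Newton's inequality then gives
\begin{equation}\label{L0}
\rho(n,k)\geq L_0=\Big(1+\frac1{k-1}\Big)\Big(1+\frac1{n-1-k}\Big).
\end{equation}
To our knowledge, this is the best previous bound valid for all $n$ and $k$.

In this paper we prove the two inequalities
\begin{equation}\label{L12}
\rho(n,k)>L_1=\Big(\frac{k^2}{k^2-1}\Big)^n,\qquad
\rho(n,k)>L_2=1+\frac1{n\,s(k/n)}.
\end{equation}
The function $s$ on $(0,1)$ is given by $s(2/3)=8/45$ and by
\begin{equation}\label{param}
\mu=\frac{\coth u}{u}-\frac1{\sinh^2u},\qquad
s(\mu)=\mu^2-\frac{2-3\mu}{\sinh^2u},
\end{equation}
where $u>0$, or $u=i\phi$ with $0<\phi<\pi/2$. For fixed $k$, the bound $L_1$
grows exponentially with $n$, while $L_0$ stays bounded. The bound $L_2$ gives
the best constant in $\rho(n,k)>1+c/n$. That constant is $c\approx5.565$,
while (\ref{L0}) gives~4. We then show that nothing more can be gained to
first order: $\rho(n,k)-1$ is asymptotic to $\max(L_0,L_1,L_2)-1$, uniformly
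in $k$. On the way we strengthen the log-concavity of the Eulerian numbers,
which is also treated in \cite{BE}. Unlike the argument of \cite{BE}, our
proofs use real-rootedness and do not provide injections.

\section{The coefficients of real-rooted polynomials}

Throughout this section, let
\[f(x)=\sum_{k=1}^d a_kx^k=a_1x\prod_{i=1}^{d-1}(1+\xi_ix),\qquad
a_1>0,\quad \xi_1\geq\cdots\geq\xi_{d-1}>0,\]
and let $a_k=0$ for $k\leq0$. Put $D=d+1$ and $z_k=(D-k)a_{k-1}/a_k$ for
$1\leq k\leq d$, so that $z_1=0$. We write $e_j$ for the elementary symmetric
functions. Our first lemma is a degree-sensitive form of a cubic inequality
of Hillion and Johnson~\cite{HJ}.

\begin{lemma}\label{convex}
The sequence $z_1,\ldots,z_d$ is strictly increasing and convex. If all zeros
of $f$ lie in $[-1,0]$, then $z_k-z_{k-1}\leq1$.
\end{lemma}
\begin{proof}
Let $k\geq2$, and let $h$ be the $(d-k)$th derivative of $x^df(1/x)$. By
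Rolle's theorem, $h(x)=h(0)\prod_{i=1}^{k-1}(1+\gamma_ix)$ with $\gamma_i>0$.
If the zeros of $f$ lie in $[-1,0]$, then also $\gamma_i\leq1$. We have
$h^{(j)}(0)=(d-k+j)!\,a_{k-j}$. With $e_j=e_j(\gamma)$, this gives $z_k=e_1$,
$z_{k-1}=2e_2/e_1$ and, for $k\geq3$, $z_{k-2}=3e_3/e_2$. Therefore
\[z_k-z_{k-1}=\frac{\sum\gamma_i^2}{\sum\gamma_i},\qquad
z_k-2z_{k-1}+z_{k-2}
=\frac{\sum_{i<j}\gamma_i\gamma_j(\gamma_i-\gamma_j)^2}{e_1e_2},\]
and all claims follow.
\end{proof}

\begin{corollary}\label{logconvex}
If all zeros of $f$ lie in $[-1,0]$, then the sequences
\[B_j(f)=1+\frac{a_{j-1}}{a_j},\qquad
C_j(f)=1+\frac{(d+2-j)\,a_{j-2}}{j\,a_j}\qquad(1\leq j\leq d)\]
are strictly log-convex.
\end{corollary}
\begin{proof}
With $z_0=0$, we have $B_j=1+z_j/(D-j)$ and $C_j=1+z_jz_{j-1}/(j(D-j))$.
Fix $2\leq k\leq d-1$. Let $\ell$ be the affine function that agrees with $z$
at $k-1$ and $k$. By Lemma~\ref{convex}, its slope $\alpha$ lies in $(0,1]$,
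and $\ell(j)\leq z_j$ for $1\leq j\leq d$. In particular, $\ell(1)\leq0$.

Replacing $z$ by $\ell$ leaves $B_k$ and $C_k$ unchanged, and does not
increase $B_{k\pm1}$ or $C_{k\pm1}$. The resulting functions are
\begin{align*}
1+\frac{\ell(t)}{D-t}&=1-\alpha+\frac{\ell(D)}{D-t},\\
1+\frac{\ell(t)\ell(t-1)}{t(D-t)}
&=1-\alpha^2+\frac{\ell(0)\ell(-1)}{Dt}+\frac{\ell(D)\ell(D-1)}{D(D-t)}.
\end{align*}
On the right, the constant terms are nonnegative and the three numerators are
positive. By the Cauchy--Schwarz inequality, both sums are strictly
log-convex on $(0,D)$.
\end{proof}

Next we use the standard probabilistic reading of a real-rooted polynomial;
see Pitman~\cite{pitman}. Write $\theta=x\,d/dx$ and
$b_i=b_i(x)=\xi_ix/(1+\xi_ix)$.

\begin{definition}
For $2\leq k\leq d-1$, the {\em saddle point} of $f$ at $k$ is the unique
$x>0$ with $\theta\log f(x)=1+\sum b_i=k$. The {\em variance} of $f$ at $k$ is
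the value of $V=\theta^2\log f(x)=\sum b_i(1-b_i)$ at that point.
\end{definition}

The grouping of terms in the next proof appears in Br\"and\'en's
paper~\cite{branden}. The comparison of probabilities is of a kind familiar
from rejective sampling~\cite{hajek,yu}.

\begin{lemma}\label{variance}
We have $a_k^2/(a_{k-1}a_{k+1})\geq1+1/V$.
\end{lemma}
\begin{proof}
Let $j=k-1$. Choose two independent $j$-subsets $X,Y$ of $\{1,\ldots,d-1\}$,
each with probability proportional to the product of its weights $\xi_i$.
Let $J=|X\setminus Y|$. A monomial in the $\xi_i$ with $2J$ variables of
degree one occurs $\binom{2J}{J}$ times in $e_j^2$, and $\binom{2J}{J-1}$
times in $e_{j-1}e_{j+1}$. By Jensen's inequality,
\[\frac{a_{k-1}a_{k+1}}{a_k^2}=\mathbb E\,\frac{J}{J+1}
\leq\frac{\mathbb EJ}{\mathbb EJ+1}.\]
So it suffices to prove that $\mathbb EJ\leq V$.

Let $\tau_i=\Pr(i\in X)$. Then $\mathbb EJ=\sum\tau_i(1-\tau_i)$ and
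$\sum\tau_i=j=\sum b_i$. Moreover, $\tau_i/(1-\tau_i)=\xi_ir_i$, where $r_i$
is the ratio $e_{j-1}/e_j$ in all variables except $\xi_i$. By Newton's
inequality, this ratio is nonincreasing in each variable, so
$r_1\geq r_2\geq\cdots$. As $\tau_i-b_i$ has the sign of $r_i-x$, these
differences are first nonnegative and then nonpositive. Their sum is zero,
and $b_1\geq b_2\geq\cdots$, so $\sum b_i(\tau_i-b_i)\geq0$. Hence
$\sum\tau_i^2\geq\sum b_i^2$, which gives $\mathbb EJ\leq V$.
\end{proof}

The usual local limit argument shows that this bound is sharp.

\begin{lemma}\label{local}
If $f$ and $k$ vary so that $V\to\infty$, then
$a_k^2/(a_{k-1}a_{k+1})=1+(1+o(1))/V$.
\end{lemma}
\begin{proof}
The numbers $q_i=a_{k+i}x^{k+i}/f(x)$ form the distribution of a centered sum
of independent Bernoulli variables, with variance $V$. Its characteristic
function satisfies $|\varphi(t)|\leq e^{-2Vt^2/\pi^2}$ for $|t|\leq\pi$, and
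$\varphi(t/\sqrt V)\to e^{-t^2/2}$. Fourier inversion and dominated
convergence give
\[q_0\sim(2\pi V)^{-1/2},\qquad q_1-q_{-1}=o(1/V),\qquad
2q_0-q_1-q_{-1}\sim q_0/V.\]
Therefore $q_1q_{-1}=q_0^2\,(1-(1+o(1))/V)$.
\end{proof}

\section{The log-concavity of $R(n,k)/k^n$}

We will fix $k$ and argue downwards from $n=\infty$. The starting point is the
known estimate $R(n,k)\sim k^n/2^{k-2}$; see \cite{CW}. We give a short proof
with an error term.

\begin{proposition}\label{words}
For $1\leq k\leq n-1$, we have
$1-2ne^{-(n-1)/k}\leq 2^{k-2}R(n,k)/k^n\leq1$.
\end{proposition}
\begin{proof}
Distribute $1,\ldots,n$ into $k$ ordered boxes. Read the boxes in turn,
alternately in increasing and decreasing order. Each of the $R(n,k)/2$
permutations with $k$ runs and $p_1<p_2$ is obtained from $2^{k-1}$
distributions in which the boxes are its runs, each turning entry being given
to one of its two runs. Every distribution with at least two entries in each
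box is of this kind. The proportion of the other distributions is at most
$k(1-1/k)^n+n(1-1/k)^{n-1}\leq2ne^{-(n-1)/k}$.
\end{proof}

Andr\'e's recurrence \cite{andre} states that
\[R(n+1,k)=kR(n,k)+2R(n,k-1)+(n+1-k)R(n,k-2).\]
Its middle term disappears if we pass to
$W_n(x)=(1+x)^2R_n(x)=\sum_kW(n,k)x^k$. Indeed, substitution gives
\begin{equation}\label{rec}
W_{n+1}=(1-x^2)\,\theta W_n+(n+1)x^2W_n,
\end{equation}
that is, $W(n+1,k)=kW(n,k)+(n+3-k)W(n,k-2)$.

\begin{theorem}\label{first}
For every $n$, the sequence $R(n,k)/k^n$, $1\leq k\leq n-1$, is strictly
log-concave. That is, $\rho(n,k)>L_1$.
\end{theorem}
\begin{proof}
The polynomial $W_m$ has degree $m+1$, so (\ref{rec}) says that
$W(m+1,k)=kW(m,k)\,C_k(W_m)$. We also have
$W(n,k)=R(n,k)\,B_k(R_n)\,B_k((1+x)R_n)$. By Proposition~\ref{words},
$W(m,k)/k^m\to2^{2-k}$ as $m\to\infty$. Hence
\[\frac{k^n}{2^{k-2}R(n,k)}
=B_k(R_n)\,B_k\big((1+x)R_n\big)\prod_{m\geq n}C_k(W_m).\]
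All polynomials on the right have their zeros in $[-1,0]$. By
Corollary~\ref{logconvex}, each factor is strictly log-convex in $k$, and
therefore so is the product.
\end{proof}

Let $A(n,k)$ be the number of permutations of length $n$ with $k-1$ descents.
The zeros of the Eulerian polynomials are not confined to $[-1,0]$, so these
numbers require an extra step.

\begin{theorem}
For every $n$, the sequence $A(n,k)/k^n$, $1\leq k\leq n$, is log-concave.
\end{theorem}
\begin{proof}
Put $D=n+1$ and $c(n,j)=j!\,(D-j)!\,A(n,j)$. The recurrence
$A(n+1,j)=jA(n,j)+(n+2-j)A(n,j-1)$ becomes
\[c(n+1,j)=j(n+2-j)\big(c(n,j)+c(n,j-1)\big).\]
By Rolle's theorem, $\theta$ and $n+2-\theta$ preserve real-rootedness in
degree at most $n+2$. So Lemma~\ref{convex} applies to
$f=\sum_jc(n,j)x^j$. In its notation,
\begin{equation}\label{eul}
\frac{A(n+1,j)}{jA(n,j)}=1+\frac{z_j}{D-j},\qquad
\frac{A(n,j-1)}{A(n,j)}=\frac{jz_j}{(D-j)(D+1-j)}.
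\end{equation}
Fix $k\geq2$, and let $q(n)=(1-k^{-2})^nA(n,k)^2/(A(n,k-1)A(n,k+1))$. We must
show that $q(n)\geq1$. Since $A(n,j)=A(n,D-j)$, we may assume that $k\leq D/2$.
As $A(n,j)\sim j^n$ for fixed $j$, we have $q(n)\to1$. So it suffices to show
that each $n\geq2k-1$ satisfies $q(n)\geq q(n+1)$ or $q(n)>1$. Let
$\alpha=z_k-z_{k-1}$.

Suppose that $\alpha\leq2$, and put $g_j=D-j+z_j$. By convexity,
\[g_{k-1}g_{k+1}\geq g_k^2-(\alpha-1)^2\geq g_k^2\big(1-(D-k)^{-2}\big).\]
Thus $g_j/(D-j)$ is log-convex at $j=k$, and (\ref{eul}) gives
$q(n)\geq q(n+1)$.

Suppose that $\alpha>2$, and put $m=\lceil D/2\rceil$. The $c(n,j)$ are
symmetric and unimodal, so $z_m\leq D/2$. Convexity gives
$2<z_k\leq z_m-2(m-k)\leq2k-D/2$ and $z_{k+1}>z_k+2$. In particular,
$D\leq4k-5$. By (\ref{eul}) and the bound $\log(1+1/t)\geq1/(t+1/2)$,
\[\log q(n)>\frac1{k+\frac12-\frac D4}+\frac1{k+\frac12}-\frac{D-1}{k^2-1}
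\geq\frac{D+k+\frac12}{(k+\frac12)^2}-\frac{D-1}{k^2-1}.\]
The last expression decreases in $D$. At $D=4k-5$, it has the sign of
$k^3-\frac52k^2+6$, which is positive. So $q(n)>1$.
\end{proof}

\section{The variance of the number of runs}

In order to apply Lemma~\ref{variance} to $R_n$, we need to estimate its
variance. Write $x>0$ as $x=1/\cosh u$, where $u\geq0$ or $u=i\phi$ with
$0<\phi<\pi/2$. For real $t$, we abbreviate $1/\cosh t$ by $x_t$. Values at
$x=1$ are understood as limits. Put
\[\eta=\frac{\tanh u}u,\quad a=\frac{\coth u}u,\quad
\sigma=\frac1{\sinh^2u},\quad b=\frac x{1+x},\quad
\mu=\theta\log\eta,\quad v=\theta\mu.\]
Since $\theta=-\coth u\,d/du$, we have $\theta a=a(a+\sigma)$ and
$\theta\sigma=2\sigma(1+\sigma)$. It follows that $\mu=a-\sigma$ and
$v=\mu^2-(2-3\mu)\sigma$, in agreement with (\ref{param}). For real $u>0$, we
have $\sigma\leq a$ and
\begin{equation}\label{mu}
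1-u\sigma\leq u\mu\leq1.
\end{equation}
We will use the following values, rounded to four places.
\begin{equation}\label{values}
\begin{array}{c|ccccc}
u&0&1.5&2&2.4&3\\ \hline
\mu&.6667&.5160&.4426&.3901&.3250\\
v&.1778&.1665&.1448&.1244&.0954\\
b&.5000&.2983&.2100&.1525&.0904
\end{array}
\end{equation}
For $u\geq2$, the functions $u\sigma$ and $ub$ decrease, so $u\sigma<0.153$
and $2ub<0.84$. Together with (\ref{mu}), this gives
\begin{equation}\label{two}
2b<\mu\leq1/2\quad\mbox{and}\quad\sigma<\mu/5\qquad\mbox{for }x\leq x_2.
\end{equation}

Let $N=n+1$ and $w_m=u/(u+2\pi im)$. The David--Barton formula \cite{DB} can
be written as
\[W_n(x)=4\tanh^Nu\sum_{j\geq1}j^ne^{-ju}=4\,n!\,\eta^N(1+E),\qquad
E=\sum_{m\neq0}w_m^N.\]
For $u>0$, the first equality holds because both sides satisfy (\ref{rec})
and agree for $n=2$. The second follows by Poisson summation. The last
expression remains valid for all $x>0$ by analytic continuation. Setting
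$\eps_j=\theta^j\log(1+E)$, we obtain
\begin{equation}\label{cum}
\theta\log R_n=N\mu-2b+\eps_1,\qquad
\theta^2\log R_n=Nv-2b(1-b)+\eps_2.
\end{equation}

\begin{lemma}\label{error}
Let $n\geq9$, $U=\log(3n)$ and $\eps=|\eps_1|+|\eps_2|$.
\begin{enumerate}
\item[(a)] If $x\geq x_{2.4}$, then $\eps<0.01$.
\item[(b)] If $x_U\leq x<x_{2.4}$, then $\eps<b$.
\item[(c)] As $n\to\infty$, we have $\eps\to0$ uniformly for
$x\geq x_{2n^{1/3}}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\eps_1=\theta E/(1+E)$ and $\eps_2=\theta^2E/(1+E)-\eps_1^2$. For
$w=w_m$, differentiation gives
\begin{align*}
\theta w^N&=-aNw^N(1-w),\\
\theta^2w^N&=aNw^N(1-w)\big[a\big((N+1)(1-w)-2\big)-\sigma\big].
\end{align*}

(a) Let $\omega=u/(2\pi)$ if $u$ is real, and $\omega=2\phi/(3\pi)$ if
$u=i\phi$. In both cases,
\[\omega\leq0.382,\quad |w_m|\leq\frac\omega{|m|},\quad|1-w_m|\leq\frac43,
\quad|a|\omega^2\leq\frac1{16},\quad|\sigma|\omega^2\leq\frac18.\]
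Since $N\geq10$, we have $\sum_{m\neq0}|m|^{-N}<2.01$. Hence $|E|<0.001$, and
\begin{align*}
|\theta E|&\leq\frac{2.01}{12}N\omega^{N-2}<0.001,\\
|\theta^2E|&\leq\frac{2.01}{192}N\Big(\frac43(N+1)+4\Big)\omega^{N-4}<0.007.
\end{align*}

(b) Let $u\geq2.4$ and $\beta=(1+4\pi^2/u^2)^{-(n-1)/2}$. Then
$\sum_{m\neq0}|w_m|^N\leq\beta\sum_{m\neq0}|w_m|^2\leq\beta u^2/12$. Also
$|1-w_m|\leq1$ and $\sigma\leq a\leq1.017/u$. So
\begin{equation}\label{big}
|E|\leq\frac{u^2\beta}{12},\quad|\theta E|\leq0.087\,uN\beta,\quad
|\theta^2E|\leq0.087\,N(N+4)\beta.
\end{equation}
We claim that $\beta\leq3/n^3$ for $u\leq U$. The function
$U^2\log(1+4\pi^2/U^2)$ increases with $U$, and exceeds $16.6$ for $n=9$.
So the claim follows from $8.3(n-1)\geq U^2(3U-4.39)$. This holds for $n=9$.
The derivative of the right side in $n$ is $(9U^2-8.78U)/n$, which is
decreasing for $n\geq9$ and less than $7.7$. This proves the claim.

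As $U\leq0.37n$, the bounds (\ref{big}) now give $|E|<0.004$,
$|\theta E|<0.012$, and
\[\eps\leq0.09\,N(N+4+U)\,\frac3{n^3}<\frac{0.6}n<\frac1{1+\cosh U}\leq b.\]

(c) The bounds in (a) tend to zero. So do those in (\ref{big}) for
$u\leq2n^{1/3}$, since $\beta$ then decays faster than every power of $n$.
\end{proof}

\begin{lemma}\label{limit}
The function $\mu$ is an increasing bijection from $(0,\infty)$ onto $(0,1)$,
so $s(\mu)=v$ is well defined. Let $M=\mu-v$. Then $\mu\geq b$, $M\geq\mu^2$,
$v\geq b(1-\mu)$, and
\begin{equation}\label{slope}
b(x)+b(y)\leq\frac{M(x)-M(y)}{\mu(x)-\mu(y)}\leq2\qquad(x\neq y).
\end{equation}
In particular, $v\leq\mu(1-\mu)$ and $-1\leq s'(\mu)\leq1-2b$.
\end{lemma}
\begin{proof}
For $f=R_n$, all $\xi_i\geq1$, so $b\leq b_i\leq1$. By (\ref{cum}) and
Lemma~\ref{error}(c), we have $\mu=\lim\frac1n\sum b_i$ and
$M=\lim\frac1n\sum b_i^2$. This gives the first three inequalities. We have
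$1-\mu=(1-\eta)/(1-x^2)>0$, so $v>0$ and $\mu$ is increasing. Its limits are
0 and 1, by (\ref{mu}) and $\mu\geq b$. Finally, (\ref{slope}) follows by
factoring each $b_i(x)^2-b_i(y)^2$.
\end{proof}

\begin{lemma}\label{mono}
The function $v/\mu$ is increasing on $(0,x_2]$.
\end{lemma}
\begin{proof}
We show that $h=\mu\,\theta v-v^2$ is positive there. Differentiation gives
\begin{align*}
\theta v&=(2\mu+3\sigma)v-2(1+\sigma)(\mu^2-v),\\
\theta^2v&=v\big(2v-4\mu+(6-8\mu)\sigma\big)+(2+2\mu+7\sigma)\,\theta v.
\end{align*}
In particular, $h(x_2)=0.0017\ldots>0$. So it suffices to prove that
$\theta h<0$ at every zero of $h$ in $(0,x_2)$. At such a zero, put $t=v/\mu$.
Then $\theta v=tv$ and $\mu-t=(2-3\mu)\sigma/\mu>0$. Therefore
\begin{align*}
\frac{\theta h}{\mu v}
&=3\mu^2-2\mu+(6-\mu)\sigma-(\mu-t)(2+3\mu-t+7\sigma)\\
&\leq3\mu^2-2\mu+(6-\mu)\sigma-(\mu-t)(2+2\mu)\\
&=3\mu^2-2\mu+(8+5\mu-4/\mu)\sigma.
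\end{align*}
By (\ref{two}), this is at most $-\mu/2+5\sigma/2<0$.
\end{proof}

\section{The log-concavity ratio of $R(n,k)$}

Fix $2\leq k\leq n-2$. Let $x$ and $V$ be the saddle point and the variance of
$R_n$ at $k$. Put $\nu=k/n$, and define $y$ by $\mu(y)=\nu$. Functions written
without an argument are evaluated at $x$. Let $\lambda$ be the quotient in
(\ref{slope}), or its limit if $x=y$. By (\ref{cum}),
\begin{equation}\label{nu}
n\nu=(n+1)\mu-2b+\eps_1
\end{equation}
and $k-V=(n+1)M-2b^2+\eps_1-\eps_2$. Subtracting $k-n\,s(\nu)=nM(y)$, we get
\begin{equation}\label{key}
n\,s(\nu)-V=\Delta+(1-\lambda)\eps_1-\eps_2,\qquad
\Delta=M-2b^2+\lambda(2b-\mu).
\end{equation}

\begin{theorem}\label{second}
For all $2\leq k\leq n-2$, we have $\rho(n,k)>L_2=1+1/(n\,s(k/n))$.
\end{theorem}
\begin{proof}
First let $n\leq8$. In each entry of the table below, the left number is an
upper bound for $1000/(n(\rho(n,k)-1))$, computed from Andr\'e's recurrence.
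The right number is a lower bound for $1000\,s(k/n)$, obtained from
(\ref{values}) and $|s'|\leq1$.
\[\begin{array}{c|ccccc}
n\backslash k&2&3&4&5&6\\ \hline
4&41<150\\
5&35<114&73<110\\
6&26<86&80<150&79<177\\
7&18<55&70<130&100<110&80<130\\
8&12<20&58<109&99<150&108<136&77<94
\end{array}\]

Now let $n\geq9$ and $U=\log(3n)$. We distinguish four cases. The first follows
from Theorem~\ref{first}. In the other three, we show that $\Delta>\eps$. As
$|1-\lambda|\leq1$, formula (\ref{key}) then gives $V<n\,s(\nu)$, and
Lemma~\ref{variance} completes the proof.

\smallskip
{\em Case 1: $x<x_U$.} Then $k<(\theta\log R_n)(x_U)<(n+1)/U$, by (\ref{mu}),
(\ref{cum}) and Lemma~\ref{error}(b). So $\nu<10/(9U)<0.34$, and $y=x_r$ for
some $r>2.4$. By (\ref{mu}), we have $r\nu\geq0.919$, so $r>0.827U>2.72$.
It follows that $r^2\sigma(y)<0.13$ and
\[\frac{2\sigma(y)}{\nu^2}<0.31,\qquad
\frac1{\sigma(y)}>\frac{(3n)^{1.65}-2}4>6n.\]
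Hence $2\sigma(y)(2n+\nu^{-2})<1$. With $t=k^2/n$, this says that
$2n\sigma(y)<t/(2t+1)$. Thus $n\,s(\nu)\geq t-2n\sigma(y)>2t^2/(2t+1)$.
On the other hand, Theorem~\ref{first} gives
$\rho(n,k)-1>e^{1/t}-1>(2t+1)/(2t^2)$.

\smallskip
{\em Case 2: $x_U\leq x<x_{2.4}$.} Here $\eps<b$, so (\ref{nu}) gives
$\nu<10\mu/9<0.44$. Thus $x$ and $y$ both lie in $(0,x_2)$, where $M/\mu$ is
decreasing by Lemma~\ref{mono}. It follows that $\lambda\leq M/\mu$ and, by
(\ref{values}), that $M/\mu>0.68$. Since $\mu>2b$ and $b<0.153$, we obtain
\[\Delta\geq2b\,(M/\mu-b)>b>\eps.\]

\smallskip
{\em Case 3: $x\geq x_{2.4}$ and $\mu>2b$.} Then $x<1$, and $\lambda\leq2$
gives $\Delta\geq g$, where $g=4b-2b^2-\mu-v$. On $[x_{2.4},1]$, we have
$2b(1-b)>1/4\geq v$. As $\theta v\leq(1-2b)v$, it follows that
\[\theta g=4b(1-b)^2-v-\theta v\geq2(1-b)\big(2b(1-b)-v\big)>0\]
there. So $\Delta\geq g(x_{2.4})>0.04>\eps$.

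\smallskip
{\em Case 4: $\mu\leq2b$.} By (\ref{two}), we have $x>x_2$. So $\eps<0.01$,
$b>0.2$ and $\mu>0.4426$. Since $b\leq\mu$, formula (\ref{nu}) gives
$\nu\geq(8\mu-0.01)/9>0.391$. Thus $y>x_{2.4}$ and $b(y)>0.15$. Now
$M\geq\mu^2$ and $\lambda\geq b+b(y)$ yield
\[\Delta\geq\mu(\mu-b)+b(y)(2b-\mu)\geq0.15\,b>0.03>\eps.\]
\end{proof}

We can now state our main result, which includes the sharpness of the bounds
(\ref{L0}) and (\ref{L12}).

\begin{theorem}\label{main}
Let $L(n,k)=\max(L_0,L_1,L_2)$. Then
\[R(n,k)^2\geq L(n,k)\,R(n,k-1)\,R(n,k+1)\]
for all $2\leq k\leq n-2$. Moreover,
\[\lim_{n\to\infty}\ \max_{2\leq k\leq n-2}\ \frac{\rho(n,k)-1}{L(n,k)-1}=1.\]
\end{theorem}
\begin{proof}
The inequality combines (\ref{L0}) with Theorems \ref{first}
and~\ref{second}. For the limit, take any sequence of pairs $(n,k)$ with
$n\to\infty$. Passing to a subsequence, we may assume that one of the three
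situations below occurs. In each, we find an $i$ with $\rho-1\sim L_i-1$.

Suppose that $k\leq n^{2/3}$. Proposition~\ref{words} gives
$\rho=L_1\,(1+O(ne^{-n^{1/3}/2}))$, while $L_1\geq1+n^{-1/3}$. So
$\rho-1\sim L_1-1$.

Suppose that $k>n^{2/3}$ and $n-k\to\infty$. At the point $x_{2n^{1/3}}$, we
have $\theta\log R_n<k$ for large $n$, by (\ref{mu}), (\ref{cum}) and
Lemma~\ref{error}(c). So that lemma applies at the saddle point, and
(\ref{key}) gives $V=n\,s(\nu)+O(1)$. We have $s(\nu)\sim\nu^2$ as $\nu\to0$,
and always $s(\nu)\geq b(y)(1-\nu)$. Hence $n\,s(\nu)\to\infty$, and
Lemma~\ref{local} gives $\rho-1\sim1/V\sim L_2-1$.

Finally, suppose that $j=n-1-k$ is constant. The ratio $R(n,n-1-i)/R(n,n-1)$
is the function $e_i$ of the numbers $1/\xi_l\in(0,1]$. At least
$\lfloor(n-2)/2\rfloor$ of these equal~1, so $e_1\to\infty$. For fixed $i$,
the terms of $e_1^i$ with a repeated variable contribute at most
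$\binom i2e_1^{i-1}$, so $e_i\sim e_1^i/i!$. Thus $\rho\to1+1/j$, which is
also the limit of $L_0$.
\end{proof}

\begin{corollary}
Let $c=1/\max s$. Then $\rho(n,k)>1+c/n$ for all $2\leq k\leq n-2$, and no
larger constant has this property.
\end{corollary}
\begin{proof}
The maximum exists, as $s$ is continuous and $0<s(\mu)\leq\mu(1-\mu)$. The
inequality follows from Theorem~\ref{second}. If $k/n$ tends to a maximum
point of $s$, then $n(\rho(n,k)-1)\to c$ by the preceding proof.
\end{proof}

Numerically, $c\approx5.565$, and the maximum of $s$ is attained near $0.626$.
So for large $n$, log-concavity is weakest at $k\approx0.626\,n$, somewhat to
the left of the mean $(2n-1)/3$.

\end{document}
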